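\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}
\title{Dominant Truthfulness of the DMI-Mechanism from Independent Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
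Suppose that participants answer a batch of similar questions with $C$ choices each, and that nobody can verify the answers. Kong (SODA 2020) proved that $2C$ questions suffice to make honesty a dominant strategy. Her DMI-Mechanism pays a product of determinants of two matrices that tally a pair of participants' answers. The entries of these matrices are dependent, and both the original analysis and a recent one by Frongillo deal with this by expanding each determinant over selections of $C$ tasks.

This paper proves Kong's main theorem in full without such an expansion. \emph{Once one participant's answers are fixed, the rows of the two matrices are independent}, so each row can be replaced by its mean. Dominant truthfulness, informed truthfulness, individual rationality and the bound on the normalized payment all follow from the resulting identity and the classical bound on the determinant of a transition matrix. No information measure or unbiased estimator is needed. The same step also gives short proofs of Kong's exact payment formula and of Frongillo's theorem on joint-task deviations.
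\end{abstract}

\section{Introduction}

A platform that collects ratings or peer grades usually has no way to check them. Multi-task peer prediction rewards such reports by comparing the answers of different participants on a batch of similar questions. The Determinant based Mutual Information (DMI) Mechanism of Kong~\cite{kong20} is
\begin{itemize}
\item \emph{dominantly truthful}: honesty is a best response to all strategies of the others;
\item \emph{informed-truthful}: no strategy profile pays anyone more than the honest one;
\item \emph{detail-free and minimal}: it uses no knowledge of the prior and asks only for the answers.
\end{itemize}
The first two properties also have strictness requirements, stated in Section~\ref{sec:model}. The mechanism needs just two participants and $2C$ questions.

For each pair of agents, the mechanism tallies the pairs of answers on two parts of the batch in two $C\times C$ matrices, and multiplies their determinants. The main work in the analysis is to take the expectation of this product. Kong points out that the expectation cannot simply be moved inside a determinant, because the entries are dependent.

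\paragraph{Main contribution} This paper gives a simpler, self-contained proof of the main theorem of~\cite{kong20} (Theorem~\ref{thm:main} below). It covers every number of choices, every admissible split of the tasks, randomized strategies, all the strictness requirements and the payment bound.

\paragraph{Main technical contribution} The expectation \emph{can} be moved inside after conditioning on one agent's reports. Her reports decide which row each task is counted in. Once they are fixed, different rows count disjoint sets of tasks and are therefore independent. Dependence within a row is harmless, since a determinant is linear in each row. The conditional payment is then a nonnegative count times a square. The theorem never requires the mean of that count, so the exact expected payment need not be computed either.

\subsection{Roadmap}

Section~\ref{sec:related} compares the proof with earlier ones, and Section~\ref{sec:model} recalls the model. Section~\ref{sec:det} proves two elementary properties of the determinant, and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:more} recovers two further known results, on which the main proof does not depend. Section~\ref{sec:con} concludes.

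\section{Related work}\label{sec:related}

\paragraph{Single-task} Peer prediction goes back to Miller, Resnick and Zeckhauser~\cite{mrz}, whose mechanism uses the prior, and to Prelec~\cite{prelec}, whose mechanism also asks for forecasts.

\paragraph{Multi-task} Dasgupta and Ghosh~\cite{dg} introduced the multi-task setting, and Shnayder et al.~\cite{safp} introduced informed truthfulness. Kong and Schoenebeck~\cite{ks19} proposed paying an information measure that garbling cannot increase. Kong~\cite{kong20} implemented this with finitely many tasks, and later placed her mechanism in a larger family~\cite{kong22,kong24}. Lower bounds on the number of tasks appear in~\cite{aznag,kong26}.

\paragraph{Earlier proofs} Table~\ref{tab} lists the two closest arguments. Kong~\cite[Claim~5.2]{kong20} writes the determinant of an answer matrix as a signed sum of products of indicators, indexed by a permutation and a $C$-tuple of tasks. She discards the tuples with a repeated task, averages the other terms, and reassembles a determinant. This gives an unbiased estimator, to which she applies the properties of DMI.

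Frongillo~\cite{frongillo} proves that honesty remains a best response when one agent may choose all her reports jointly. He conditions on that agent's signals and reports, and expands over $C$-subsets of tasks by the Cauchy--Binet formula. He then averages each term by the Leibniz formula, discards the degenerate subsets, and tracks the sign of a relabeling on each remaining one. The idea of conditioning on one agent is therefore already in his paper, as is the count $N_\ell$ used below. The identity in our Claim~\ref{claim} also follows from his Lemmas~16 and~17, with reports in the role of signals. What this paper adds is the proof of that identity by independence of the rows, which removes the expansion and its case analysis, and the derivation of the whole of Kong's theorem from it.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Proof & Treatment of an answer matrix & Result\\
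\midrule
Kong~\cite{kong20} & expand over permutations and tuples of tasks & Theorem~\ref{thm:main}\\
Frongillo~\cite{frongillo} & expand over subsets of tasks, then permutations & Theorem~\ref{thm:joint}\\
This paper & replace each row by its conditional mean & both\\
\bottomrule
\end{tabular}
\caption{Three analyses of the DMI-Mechanism}\label{tab}
\end{table}

\paragraph{Other models} Both parts of Lemma~\ref{lem:det} are classical. Derezi\'nski, Liang and Mahoney~\cite{dlm} study in general the random matrices whose determinants commute with expectation. The description of permutation matrices by disjoint supports is also used in~\cite{ks18}. Chen et al.~\cite{cfky} stratify data by reported label to estimate a related Gram determinant score.

\section{Mechanism Design for Multi-task Peer Prediction}\label{sec:model}

The model and the definitions are those of~\cite{kong20}.

\paragraph{Basic Notations} Let $[C]=\{1,\dots,C\}$ be the set of choices, with $C\ge2$. A \emph{transition matrix} is a $C\times C$ matrix whose rows are probability vectors. For $[C]$-valued random variables $X,Y$, put $\bU_{X,Y}(c,c')=\Pr[X=c,Y=c']$.

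\paragraph{Multi-task Information Elicitation} Each of $n$ participating agents performs the same $T$ tasks. On task $t$, agent $i$ observes a signal $c_i^t\in[C]$ and submits a report $\hat c_i^t\in[C]$.

\begin{assumption}[A priori similar tasks]
The vectors $(c_1^t,\dots,c_n^t)$, $t\in[T]$, are independent copies of one random vector $(X_1,\dots,X_n)$.
\end{assumption}

The law of this vector is the \emph{prior}, and it is arbitrary. Agents may disagree about it: statements about an agent's expected payment refer to her own prior.

\begin{assumption}[Consistent strategy]\label{as:consistent}
The strategy of agent $i$ is a transition matrix $\bS_i$. On seeing $c$, she reports $c'$ with probability $\bS_i(c,c')$, using fresh private randomness on every task.
\end{assumption}

The report vectors are thus independent copies of one random vector $(\hat X_1,\dots,\hat X_n)$. A strategy is \emph{truthful} if it is the identity $\bI$, and a \emph{permutation strategy} if it is a permutation matrix. A profile is \emph{uninformative} if $\hat X_1,\dots,\hat X_n$ are independent.

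\begin{definition}[Informative peer]
Agents $i\ne j$ are informative peers if $\bU_{X_i,X_j}$ is nonsingular.
\end{definition}

\begin{definition}[Individual rationality]
Every truthful agent who has a truthful informative peer receives a strictly positive expected payment.
\end{definition}

\begin{definition}[Informed truthfulness]
The truthful profile is a Bayesian Nash equilibrium, and it maximizes every agent's expected payment over all profiles. If every agent has an informative peer, it pays every agent strictly more in expectation than any uninformative profile.
\end{definition}

\begin{definition}[Dominant truthfulness]
Against any strategies of the others, the truthful strategy maximizes an agent's expected payment. If she has a truthful informative peer, every non-permutation strategy does strictly worse.
\end{definition}

\section{Two Properties of the Determinant}\label{sec:det}

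\begin{lemma}\label{lem:det}
The determinant has the following properties.
\begin{description}
\item[Averaging] If $\bA_1,\bA_2$ are random $C\times C$ matrices with finitely many values, and their $2C$ rows are independent, then $\E[\det\bA_1\det\bA_2]=\det(\E\bA_1)\det(\E\bA_2)$.
\item[Contraction] A transition matrix $\bS$ has $|\det\bS|\le1$, and the inequality is strict unless $\bS$ is a permutation matrix.
\end{description}
\end{lemma}

\begin{proof}
For averaging, the product is linear in each of the $2C$ rows, so take the expectation one row at a time.

For contraction, draw one element of $[C]$ from each row of $\bS$, independently. Summing over the permutations $\pi$ of $[C]$,
\[
|\det\bS|\le\sum_\pi\prod_c\bS(c,\pi(c))=\Pr[\text{the $C$ draws are distinct}]\le1 .
\]
If the probability is $1$, the rows have disjoint supports. These are $C$ disjoint nonempty subsets of $[C]$, hence distinct singletons, and $\bS$ is a permutation matrix.
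\end{proof}

\section{DMI-Mechanism}\label{sec:main}

\paragraph{DMI-Mechanism \cite{kong20}} Fix a partition of the tasks into parts $T_1,T_2$ of size at least $C$ each.
\begin{description}
\item[Report] Every agent submits one report for every task.
\item[Payment] For $i\ne j$ and $\ell=1,2$, the entry $(c,c')$ of the \emph{answer matrix} $\bM_\ell^{ij}$ is the number of tasks in $T_\ell$ on which $i$ reports $c$ and $j$ reports $c'$. Agent $i$ receives
\[
p_i=\sum_{j\ne i}p_{ij},\qquad\text{where}\quad p_{ij}=\det\bM_1^{ij}\det\bM_2^{ij}.
\]
\end{description}
Exchanging $i$ and $j$ transposes the answer matrices, so $p_{ij}=p_{ji}$.

\paragraph{Normalization} The normalized payment is
\[
q_i=\frac{p_i}{(n-1)(C!)^2\binom{|T_1|}{C}\binom{|T_2|}{C}} .
\]

\begin{theorem}[Main Theorem; Kong~\cite{kong20}]\label{thm:main}
Let $n\ge2$ and $T\ge2C$. The DMI-Mechanism is detail-free and minimal, and it satisfies individual rationality, informed truthfulness and dominant truthfulness. Under every profile, $0\le\E q_i\le C^{-C}$ for all $i$.
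\end{theorem}

To see the idea, take yes/no questions and suppose that in $T_1$ agent $i$ says yes three times and no twice. Her peer says yes with some probability $\alpha$ on each of the three tasks, and with some probability $\beta$ on each of the other two. The two rows of the answer matrix come from different tasks, so they are independent. Their means are $3(\alpha,1-\alpha)$ and $2(\beta,1-\beta)$, so the determinant has mean $3\cdot2\cdot(\alpha-\beta)$. The part $T_2$ contributes its own counts and the same factor $\alpha-\beta$, which produces a square.

\begin{proof}
The mechanism uses only the reported answers, so it is detail-free and minimal.

Fix $i\ne j$. Let $\bW$ be the transition matrix whose row $c$ is the law of $X_j$ given $\hat X_i=c$ (or the unconditional law of $X_j$, if $\Pr[\hat X_i=c]=0$). Since $j$ randomizes privately, $\bW\bS_j$ is the corresponding matrix for $\hat X_j$. Put
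\[
T_{\ell,c}=\{t\in T_\ell:\hat c_i^t=c\},\qquad N_\ell=\prod_{c\in[C]}|T_{\ell,c}| .
\]

\begin{claim}\label{claim}
$\E[\,p_{ij}\mid \hat c_i^1,\dots,\hat c_i^T\,]=N_1N_2\det(\bW\bS_j)^2$.
\end{claim}

Indeed, condition on the reports of $i$. The pairs $(\hat c_i^t,\hat c_j^t)$ are independent across tasks, so the reports of $j$ remain independent. Row $c$ of $\bM_\ell^{ij}$ tallies them on $T_{\ell,c}$, so its mean is $|T_{\ell,c}|$ times row $c$ of $\bW\bS_j$. The $2C$ sets $T_{\ell,c}$ are disjoint, so the $2C$ rows are independent, and averaging (Lemma~\ref{lem:det}) proves the claim.

Neither $\bW$ nor $N_1N_2$ involves $\bS_j$. By the claim, playing $\bS_j$ instead of $\bI$ therefore multiplies $\E p_{ij}$ by $(\det\bS_j)^2$, whatever $i$ plays. The same holds for $\bS_i$, because $p_{ij}=p_{ji}$. Hence
\begin{equation}\label{eq:pay}
\E p_i=(\det\bS_i)^2\sum_{j\ne i}(\det\bS_j)^2\,v_{ij},
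\end{equation}
where $v_{ij}\ge0$ is the value of $\E p_{ij}$ when both agents are truthful.

\medskip\noindent\emph{Individual rationality.}
Let $i,j$ be truthful informative peers. Then $\bU_{X_i,X_j}=\diag(\Pr[X_i=c])_c\,\bW$ is nonsingular, so $\det\bW\ne0$ and every signal of $i$ has positive probability. As $|T_1|,|T_2|\ge C$, with positive probability she sees every signal in both parts, and then $N_1N_2>0$. Thus $v_{ij}>0$ by the claim, and $\E p_i>0$ by~\eqref{eq:pay}.

\medskip\noindent\emph{Dominant truthfulness.}
The sum in~\eqref{eq:pay} is nonnegative and does not involve $\bS_i$, so by contraction $\bS_i=\bI$ is optimal. If $i$ has a truthful informative peer, the sum is positive, and every non-permutation strategy does strictly worse.

\medskip\noindent\emph{Informed truthfulness.}
Dominance makes the truthful profile an equilibrium. By~\eqref{eq:pay} and contraction, no profile pays $i$ more than the truthful value $\sum_{j\ne i}v_{ij}$, which is positive if she has an informative peer. In an uninformative profile all rows of $\bW\bS_j$ are equal, so the claim gives $\E p_{ij}=0$ for every $j\ne i$.

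\medskip\noindent\emph{The bound.}
Choosing one task from each $T_{\ell,c}$ produces $N_\ell$ different $C$-subsets of $T_\ell$, so $N_\ell\le\binom{|T_\ell|}{C}$. Also $\det(\bW\bS_j)^2\le1$ by contraction. The claim now gives $0\le\E q_i\le(C!)^{-2}$. Finally, $(C!)^2=\prod_{k=1}^Ck(C+1-k)\ge C^C$, since each factor is at least $C$.
\end{proof}

\section{DMI-Mechanism beyond the Main Theorem}\label{sec:more}

Kong's proof also identifies the expected payment exactly, and her results on information evaluation start from that formula. It is a short step from Claim~\ref{claim}.

\begin{corollary}[Kong~\cite{kong20}]
Under every profile,
\[
\E q_i=\frac1{n-1}\sum_{j\ne i}\big(\det\bU_{\hat X_i,\hat X_j}\big)^2\le C^{-2C}.
\]
\end{corollary}

\begin{proof}
Let $\rho=\prod_c\Pr[\hat X_i=c]$. The number $N_\ell$ counts the $C$-subsets of $T_\ell$ on which $i$ gives every answer once, so $\E N_\ell=\binom{|T_\ell|}{C}C!\,\rho$. Moreover, $N_1$ and $N_2$ are independent, and $\det\bU_{\hat X_i,\hat X_j}=\rho\det(\bW\bS_j)$. Taking expectations in Claim~\ref{claim} gives the equality. The inequality follows from contraction and the AM--GM bound $\rho\le C^{-C}$.
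\end{proof}

Independence of the rows does not depend on how agent $i$ chose her reports. We may therefore let her use a \emph{joint-task strategy}, that is, any privately randomized map from her whole signal vector to her whole report vector.

\begin{theorem}[Frongillo~{\cite[Theorem~14]{frongillo}}]\label{thm:joint}
If all agents other than $i$ satisfy Assumption~\ref{as:consistent}, then truth-telling maximizes $\E p_i$ over all joint-task strategies of $i$.
\end{theorem}

\begin{proof}
Fix $j\ne i$, and condition on both the signals and the reports of $i$. Let $\bR_\ell(c,c')$ count the tasks in $T_\ell$ on which she sees $c$ and reports $c'$. Let row $c$ of $\bQ$ be the law of $\hat X_j$ given $X_i=c$ (arbitrary if $\Pr[X_i=c]=0$). The reports of $j$ are conditionally independent, and $\hat c_j^t$ follows row $c_i^t$ of $\bQ$. As before, the $2C$ rows of the answer matrices count disjoint sets of tasks and are independent. The mean of $\bM_\ell^{ij}$ is $\bR_\ell^{\top}\bQ$, so by averaging the conditional mean of $p_{ij}$ is
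\[
\det\bR_1\,\det\bR_2\,(\det\bQ)^2 .
\]
Now $|\det\bR_\ell|$ is at most the product of the row sums of $\bR_\ell$. This is trivial if a row is zero, and otherwise follows from contraction by rescaling the rows. The row sums depend only on the signals, and truth-telling makes $\bR_\ell$ diagonal, with determinant equal to their product. So truth-telling is optimal for every signal vector and every $j$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:con}

The guarantees of the DMI-Mechanism rest on the fact that one agent's reports sort the tasks into $2C$ disjoint groups, one for each row of the two answer matrices. The proof shows what each design choice is for. Linearity in the rows lets each group be averaged separately. Using two matrices squares the determinant, so that its sign does not matter. The condition $T\ge2C$ allows all the groups to be nonempty.

The argument needs the peer to use a consistent strategy, and this assumption cannot simply be dropped: without it, both dominant and informed truthfulness fail~\cite{frongillo}. The argument also uses linearity in each row, so it does not apply as it stands to the higher-degree mechanisms of~\cite{kong22,kong24}. It would be interesting to find an equally direct analysis for them.

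\end{document}
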